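\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\arr}[1]{\xrightarrow{#1}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\cv}{{\mathcal V}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\cy}{{\mathcal Y}}
\newcommand{\cz}{{\mathcal Z}}
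\newcommand{\Mor}{{\mathcal M}or}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\fpmod}{\mathsf{mod}}
\DeclareMathOperator{\im}{\mathsf{im}}
\DeclareMathOperator{\cone}{\mathsf{Cone}}
\DeclareMathOperator{\Mcolim}{\mathsf{Mcolim}}
\DeclareMathOperator{\colim}{\mathsf{colim}}
\DeclareMathOperator{\Tria}{Tria}
\DeclareMathOperator{\Filt}{Filt}

\begin{document}

\title[TTF triples and Mittag-Leffler ideals]{On torsion torsionfree triples which need not be stable under shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We parametrize all the TTF triples on an enhanced compactly generated triangulated category by ideals of its category of compact objects, with no assumption on shifts or on definability. The middle class turns out to be always definable, and the left class is built from Milnor colimits of compact objects. In particular, every cosilting object of such a category is pure-injective. This answers a question of Angeleri H\"ugel, Marks and Vit\'oria for all algebraic and all topological compactly generated triangulated categories.
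\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The study of torsion torsionfree(=TTF) triples goes back to J.~P.~Jans \cite{Jans}, who showed that on a module category they correspond to the idempotent two-sided ideals of the ring. The notion also makes sense in a triangulated category $\cd$. Following O.~Iyama and Y.~Yoshino \cite{IY}, we call a pair $(\cx,\cy)$ of strictly full subcategories of $\cd$ a \emph{torsion pair} when:
\begin{enumerate}[1)]
\item both are closed under direct summands,
\item every morphism from an object of $\cx$ to an object of $\cy$ vanishes,
\item every object $M$ fits into a triangle $X\ra M\ra Y\ra X[1]$ with $X\in\cx$ and $Y\in\cy$.
\end{enumerate}
As in \cite{AMV}, a \emph{TTF triple} $(\cx,\cy,\cz)$ is made of two torsion pairs $(\cx,\cy)$ and $(\cy,\cz)$. It is \emph{cosuspended} if $\cy[-1]\subseteq\cy$, which means that $(\cx,\cy)$ is a t-structure, and it is \emph{stable} if $\cy[1]=\cy$.

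The stable triples are the `triangulated TTF triples' of P.~Nicol\'as' thesis \cite{Nicolas}. When $\cd$ is compactly generated they amount to smashing subcategories, and they are described by the following result. The bijection is H.~Krause's \cite{Krause2000,Krause2005}. The last assertion is the weak version of the generalized smashing conjecture proved in \cite[section 5.5]{Nicolas} and in the paper \cite{NS} by P.~Nicol\'as and M.~Saor\'in.

\begin{thm}
The stable TTF triples $(\cx,\cy,\cz)$ on a compactly generated triangulated category $\cd$ correspond bijectively to the saturated idempotent ideals $\ci$ of $\cd^c$ with $\ci[1]=\ci$. Moreover, $\cy=\ci^{\bot}$, and $\cx=\Tria(\cp)$ for a set $\cp$ of Milnor colimits of sequences of morphisms of $\ci$.
\end{thm}

Here $\ci^{\bot}$ is the class of the objects $M$ such that $\cd(f,M)=0$ for all $f\in\ci$, and the classes of this form are called \emph{definable}. The strongest extension of the bijection known to us is due to M.~Saor\'in and J.~\v{S}\v{t}ov\'i\v{c}ek \cite[Theorem 1.4]{SaSt}:

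\begin{thm}
The t-structures with definable coaisle on a compactly generated triangulated category $\cd$ correspond bijectively to the saturated idempotent ideals $\ci$ of $\cd^c$ with $\ci[1]\subseteq\ci$. Each of them extends to a cosuspended TTF triple.
\end{thm}

Definability is a conclusion in the first theorem and a hypothesis in the second one.
\medskip

\noindent\emph{Question 1:} Is the middle class of a TTF triple always definable?
\medskip

This has been open even for cosuspended triples on the derived category of a ring. L.~Angeleri H\"ugel, F.~Marks and J.~Vit\'oria \cite[Theorem 4.9]{AMV} showed that for a non-degenerate cosuspended triple it amounts to the pure-injectivity of the associated cosilting object, and they raised the problem of whether all cosilting objects are pure-injective (see also \cite{Vitoria}). This was known for cotilting modules, by S.~Bazzoni \cite{Bazzoni} and J.~\v{S}\v{t}ov\'i\v{c}ek \cite{Stovicek}, and for bounded cosilting complexes, by F.~Marks and J.~Vit\'oria \cite[Proposition 3.10]{MV}. All these results assume a bound on the injective dimension.

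Both theorems above also impose a condition on shifts, which makes the torsion triangles functorial. It excludes, for instance, the triples attached to non-zero silting objects.
\medskip

\noindent\emph{Question 2:} Do the parametrization by ideals and the weak version of the smashing conjecture survive when no condition on shifts is imposed?
\medskip

We answer both questions affirmatively when $\cd$ is \emph{enhanced}, that is, the homotopy category of a compactly generated stable $\infty$-category. This covers the derived categories of all small dg categories and of all ring spectra. Idempotency has to be replaced by a stronger property of the ideal, which we call being \emph{Mittag-Leffler} (Definition \ref{ML ideal}). The main result is Theorem \ref{main}:

\begin{thm}
Let $\cd$ be an enhanced compactly generated triangulated category. Then all the TTF triples $(\cx,\cy,\cz)$ on $\cd$ correspond bijectively to the saturated Mittag-Leffler ideals $\ci$ of $\cd^c$. Moreover:
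\begin{enumerate}[1)]
\item $\cy=\ci^{\bot}$, so that $\cy$ is definable.
\item $\cx$ is the closure under transfinite extensions of a set of Milnor colimits of sequences of morphisms of $\ci$.
\item The objects of $\cy\cap\cz[-1]$ are pure-injective.
\end{enumerate}
\end{thm}

An ideal with $\ci[1]\subseteq\ci$ is Mittag-Leffler exactly when it is idempotent. Hence, for enhanced categories, the two earlier theorems are special cases. We also obtain Corollary \ref{cosilting}:

\begin{cor}
Every cosilting object of an enhanced compactly generated triangulated category is pure-injective, and the heart of its t-structure is a Grothendieck category.
\end{cor}

No axiom beyond ZFC is used. The two earlier theorems need no enhancement, whereas our transfinite constructions do, and we do not know whether it can be removed.

\subsection{Outline of the paper}

Section \ref{preliminary} collects standard facts about chains.

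In section \ref{products}, we prove that the first class of a torsion pair is closed under directed colimits as soon as it is closed under products. The main new argument is Proposition \ref{summation}. Its recursion is modelled on the classical construction of coherent sequences of finite-to-one functions on the countable ordinals. A related non-vanishing theorem for $\varprojlim^1$, which also concerns products of coproducts, is \cite[Theorem 2.10]{BLH}. The passage from sums to limits in Proposition \ref{limits} uses an idea of L.~Positselski and J.~\v{S}\v{t}ov\'i\v{c}ek \cite{PS}.

In section \ref{devissage}, we break the objects of $\cx$ into countable pieces. For cotorsion pairs of modules whose right class is closed under direct limits, countable type and definability are due to J.~\v{S}aroch and J.~\v{S}\v{t}ov\'i\v{c}ek \cite{SarSt} in the hereditary case, and to J.~\v{S}aroch \cite[Theorem 6.1]{Saroch} in general. Proposition \ref{class to ideal} is the triangulated counterpart of their result. We borrow from them the use of reduced products and of the Mittag-Leffler condition, although we do not need singular compactness.

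Section \ref{parametrization} contains the parametrization, and section \ref{consequences} gives some consequences and an example.

\subsection{Notation}

From now on $\cd$ is the homotopy category of a compactly generated stable $\infty$-category $\DD$ (\emph{cf.} \cite{HTT,HA}), and $\cd^c$ is its subcategory of compact objects. Diagrams, morphisms of diagrams, and their colimits and cones are taken in $\DD$. Equalities of morphisms, and words such as `split' or `extends', refer to homotopy categories. The cone of a given morphism $M\ra N$ is also written $N/M$.

The following facts are used freely. The functors $\cd(T,?)$, $T\in\cd^c$, preserve directed colimits and jointly detect isomorphisms. Every object is a directed colimit of compact objects. The colimit of a diagram indexed by $\omega$ is the \emph{Milnor colimit} $\Mcolim M_n$ of the underlying sequence, that is, the cone of the endomorphism $\id-\mathrm{shift}$ of $\coprod M_n$.

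For a class $\cs$ of objects, $\cs^{\bot}$ and ${}^{\bot}\cs$ are the orthogonal classes with respect to $\cd(?,?)$, with no shifts involved, and $\Tria(\cs)$ is the localizing subcategory generated by $\cs$. Ideals are two-sided. As in \cite{Nicolas}, we write $\Mor(\cd^c)^{\cs}$ for the ideal of the morphisms $f$ of $\cd^c$ such that $\cd(f,S)=0$ for all $S\in\cs$.

\section{Preliminary results on chains}\label{preliminary}

\begin{definition}
Let $\sigma$ be an ordinal. A \emph{$\sigma$-chain} is a diagram $M:\sigma\ra\DD$. For $\delta\leq\sigma$ we put $M_{<\delta}:=\colim_{\alpha<\delta}M_{\alpha}$, so that $M_{<0}=0$. The objects $M_{\delta}/M_{<\delta}$, $\delta<\sigma$, are the \emph{factors} of the chain, and $M_{<\sigma}$ is a \emph{transfinite extension} of them. We denote by $\Filt(\cs)$ the smallest class which contains $\cs$ and is closed under transfinite extensions. It is closed under coproducts.
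\end{definition}

\begin{remark}\label{recursion}
A morphism $\theta:M_{<\sigma}\ra W$ can be built by recursion. At stage $\delta$, the earlier choices provide a morphism $\theta_{<\delta}:M_{<\delta}\ra W$, and we choose any extension $\theta_{\delta}:M_{\delta}\ra W$ of it. If this is always possible, we get a morphism $\theta$ which restricts to every $\theta_{\delta}$. Indeed, what is being built is a cocone over $M$ with vertex $W$. To prolong a cocone from $\delta$ to $\delta+1$ is to choose $\theta_{\delta}$ together with a homotopy between its restriction and $\theta_{<\delta}$, and at a limit ordinal one takes the union of the cocones already built.
\end{remark}

The next lemma consists of Eklof's lemma and the small object argument.

\begin{lemma}\label{Eklof}
\begin{enumerate}[1)]
\item For any object $W$, the class ${}^{\bot}W$ is closed under transfinite extensions.
\item If $\cs$ is a set of objects, then every object $M$ fits into a triangle $U\ra M\ra V\ra U[1]$ with $U\in\Filt(\cs)$ and $V\in\cs^{\bot}$. In particular, $({}^{\bot}(\cs^{\bot}),\cs^{\bot})$ is a torsion pair.
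\end{enumerate}
\end{lemma}
\begin{proof}
1) Let $M$ be a $\sigma$-chain with factors in ${}^{\bot}W$ and let $\theta:M_{<\sigma}\ra W$ be a morphism. Consider the chain which starts with $W$ and goes on with the objects $W/M_{\delta}$. The triangle
\[M_{\delta}/M_{<\delta}\ra W/M_{<\delta}\ra W/M_{\delta}\ra(M_{\delta}/M_{<\delta})[1]\]
shows that every morphism $W/M_{<\delta}\ra W$ extends to $W/M_{\delta}$. By Remark \ref{recursion}, the identity of $W$ extends to $W/M_{<\sigma}$. Hence $\theta=0$.

2) Take a regular cardinal $\nu$ such that the objects of $\cs$ are $\nu$-compact in $\DD$. Put $M_0:=M$. For $0<\delta<\nu$, let $M_{\delta}$ be the cone of $\coprod S\ra M_{<\delta}$, where the coproduct runs over all the morphisms $S\ra M_{<\delta}$ with $S\in\cs$. A morphism from an object of $\cs$ to $V:=M_{<\nu}$ factors through some $M_{\delta}$ and vanishes in $M_{\delta+1}$, so $V\in\cs^{\bot}$. The chain $(M_{\delta}/M)[-1]$ has coproducts of objects of $\cs$ as factors, and we let $U$ be its colimit. The last assertion follows from 1).
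\end{proof}

\begin{definition}
A class of objects is \emph{closed below} a cardinal $\kappa$ if it is closed under colimits indexed by directed sets of cardinality less than $\kappa$.
\end{definition}

\begin{lemma}\label{Iwamura}
Let $\cy$ be a class of objects. Assume that, whenever $\cy$ is closed below an infinite regular cardinal $\kappa$, it is also closed under colimits of $\kappa$-chains. Then $\cy$ is closed under directed colimits.
\end{lemma}
\begin{proof}
We argue by induction on the cardinality $\kappa$ of the directed set. A finite directed set has a maximum. An infinite one is the union of an increasing $\kappa$-sequence of directed subsets of smaller cardinality \cite[Lemma 1.6]{AR}. So the given colimit is the colimit of a $\kappa$-chain of objects of $\cy$. If $\kappa$ is singular, we pass to a shorter cofinal subchain. If $\kappa$ is regular, we use the assumption.
\end{proof}

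\begin{notation}\label{Phi}
Let $M$ be a diagram indexed by a poset. We write $\Phi M$ for the coproduct, over the elements $t$ of the poset, of the left Kan extensions of the objects $M(t)$. Thus
\[(\Phi M)(s)=\coprod_{t\leq s}M(t).\]
The counit $\Phi M\ra M$ is pointwise a retraction. By adjunction, a morphism of diagrams $M\ra M'$ vanishes on $\Phi M$ if and only if all its components $M(t)\ra M'(t)$ vanish.
\end{notation}

\section{Torsion classes closed under products}\label{products}

In this section $\cy$ is the left orthogonal of some class of objects, and we assume that it is closed under products. It is then also closed under coproducts, direct summands and transfinite extensions.

\begin{definition}
The \emph{core} of $\cy$ is the class of the objects $C\in\cy$ such that $\cd(Y,C[1])=0$ for all $Y\in\cy$. A \emph{$\kappa$-summation} on an object $C$ is a morphism $C^{\kappa}\ra C$ whose composition with each canonical section $\iota_i:C\ra C^{\kappa}$, $i<\kappa$, is the identity.
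\end{definition}

If $C$ is in the core and $M'\ra M$ has its cone in $\cy$, then every morphism $M'\ra C$ extends to $M$. By \cite[Theorem 1.8]{Krause2000}, an object is pure-injective if and only if it has a $\kappa$-summation for every $\kappa$. It suffices to check this for infinite regular $\kappa$.

\begin{lemma}\label{split chains}
Assume that $\cy$ is closed below an infinite regular cardinal $\kappa$. If $M$ is a $\kappa$-chain of objects of $\cy$ whose transition morphisms are sections, then $M_{<\kappa}\in\cy$.
\end{lemma}
\begin{proof}
The first factor is $M_0$. For $0<\delta<\kappa$ we have $M_{\delta}/M_{<\delta}=\colim_{\alpha<\delta}M_{\delta}/M_{\alpha}$. This is a directed colimit of fewer than $\kappa$ direct summands of $M_{\delta}$. Hence all the factors lie in $\cy$.
\end{proof}

\begin{proposition}\label{summation}
Assume that $\cy$ is closed below an infinite regular cardinal $\kappa$. Then every object $C$ of the core of $\cy$ has a $\kappa$-summation.
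\end{proposition}
\begin{proof}
Fix a regular cardinal $\lambda$ greater than $\kappa$ and than $|\cd(C,C)|^{\kappa}$. A subset of $\kappa\times\lambda$ will be called \emph{bounded} if it is contained in $\beta\times\lambda$ for some $\beta<\kappa$.

\emph{First step: three diagrams.} For $B\subseteq\kappa\times\lambda$ put
\[P(B):=\prod_{i<\kappa}\ \coprod_{\xi\,:\,(i,\xi)\in B}C,\qquad Q(B):=\colim_{\beta<\kappa}P(B\cap(\beta\times\lambda)),\]
and $N(B):=P(B)/Q(B)$. These are diagrams indexed by the subsets of $\kappa\times\lambda$, ordered by inclusion, and we have natural triangles
\[Q(B)\ra P(B)\ra N(B)\arr{\partial}Q(B)[1].\]
If $T$ is compact, $\cd(T,P(B))$ is the group of the functions $B\ra\cd(T,C)$ whose support meets each column $\{i\}\times\lambda$ in a finite set. Its subgroup of functions with bounded support is $\cd(T,Q(B))$. The following properties hold:
\begin{enumerate}[a)]
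\item $P$, $Q$ and $N$ take finite disjoint unions to direct sums, and $N(B)=0$ if $B$ is bounded.
\item $P(B)$ and $Q(B)$ belong to $\cy$.
\item Let $\rho\leq\kappa$ be an infinite regular cardinal, let $B$ be the union of an increasing family $(B_k)_{k<\rho}$, and let $P'$, $Q'$, $N'$ be the colimits of $P$, $Q$, $N$ along this family. If $Q(B)/Q'\in\cy$, then every morphism $N'\ra C[1]$ extends to $N(B)$.
\end{enumerate}
Property a) is checked on compact objects. Property b) is clear for $P(B)$, and for $Q(B)$ it follows from Lemma \ref{split chains}. In c) we have $P'\in\cy$, by hypothesis if $\rho<\kappa$ and by Lemma \ref{split chains} if $\rho=\kappa$. So a morphism $N'\ra C[1]$ vanishes on $P'$, and it is of the form $\psi'[1]\partial$ with $\psi':Q'\ra C$. Now $\psi'$ extends to some $\psi:Q(B)\ra C$, and $\psi[1]\partial$ is the required extension.

\emph{Second step: the rows.} If $B$ is the graph of a map $\kappa\ra\lambda$, then $P(B)=C^{\kappa}$ and $Q(B)=C^{<\kappa}:=\colim_{\beta<\kappa}C^{\beta}$. This applies to the rows $R_{\xi}:=\kappa\times\{\xi\}$.

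The cone of $C^{(\kappa)}\ra C^{<\kappa}$ is the colimit of the $\kappa$-chain $C^{\beta}/C^{(\beta)}$, whose transition morphisms are sections. Each $C^{\beta}/C^{(\beta)}$ lies in $\cy$, being the colimit of the objects $C^{\beta}/C^{s}\cong C^{\beta\setminus s}$ over the finite subsets $s$ of $\beta$. By Lemma \ref{split chains} the cone lies in $\cy$. Therefore the codiagonal $C^{(\kappa)}\ra C$ extends to a morphism $\tau:C^{<\kappa}\ra C$.

\emph{Third step: the recursion.} For each $\delta<\lambda$ of cofinality $\kappa$, fix a strictly increasing cofinal sequence $(\alpha^{\delta}_i)_{i<\kappa}$ in $\delta$, and put
\[U_{\delta}:=\{(i,\xi)\mid \alpha^{\delta}_i\leq\xi<\delta\}.\]
We claim that there is a morphism $\theta:N(\kappa\times\lambda)\ra C[1]$ such that:
\begin{enumerate}[i)]
\item its restriction to $N(R_{\xi})$ is $\tau[1]\partial$, for every $\xi<\lambda$,
\item its restriction to $N(U_{\delta})$ vanishes, for every $\delta<\lambda$ of cofinality $\kappa$.
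\end{enumerate}
We apply Remark \ref{recursion} to the chain $N_{\delta}:=N(\kappa\times\delta)$, $\delta\leq\lambda$, which starts with $N_0=0$. Let $\delta>0$ and let $\theta_{<\delta}:N_{<\delta}\ra C[1]$ be given. There are four cases.

Suppose that $\delta=\xi+1$. Then $N_{\delta}=N_{<\delta}\oplus N(R_{\xi})$, and we use $\tau[1]\partial$ on the second summand.

Suppose that $\delta$ has cofinality greater than $\kappa$. The supports described in the first step have at most $\kappa$ elements. So if one of them lies in $\kappa\times\delta$, it lies in $\kappa\times\alpha$ for some $\alpha<\delta$. Hence $N_{<\delta}\ra N_{\delta}$ is an isomorphism.

Suppose that $\delta$ is a limit ordinal of cofinality $\rho<\kappa$, and let $(\alpha_k)_{k<\rho}$ be increasing and cofinal in $\delta$. The objects $Q(\kappa\times\delta)/Q(\kappa\times\alpha_k)$ lie in $\cy$ by a) and b), and so does their colimit because $\rho<\kappa$. By c), the morphism $\theta_{<\delta}$ extends to $N_{\delta}$.

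Finally, suppose that $\delta$ has cofinality $\kappa$. Put
\[B:=\{(i,\xi)\mid\xi<\alpha^{\delta}_i\}\qquad\text{and}\qquad B_k:=B\cap(\kappa\times\alpha^{\delta}_k),\quad k<\kappa,\]
and use the notation of c). The complement of $B_k$ in $\kappa\times\alpha^{\delta}_k$ is contained in $k\times\lambda$. By a), the morphism $N'\ra N_{<\delta}$ is then an isomorphism. On the other hand $B\cap(k\times\lambda)\subseteq B_k$, and so $Q'\ra Q(B)$ is an isomorphism too. By c), the composition $N'\ra N_{<\delta}\ra C[1]$ extends to $N(B)$. Since $N_{\delta}=N(B)\oplus N(U_{\delta})$, we can define $\theta_{\delta}$ to be this extension on $N(B)$ and zero on $N(U_{\delta})$. The claim is proved.

\emph{Fourth step: counting.} As $P(\kappa\times\lambda)\in\cy$, we have $\theta=\psi[1]\partial$ for some $\psi:Q(\kappa\times\lambda)\ra C$. Let $\psi_{i,\xi}\in\cd(C,C)$ be the restriction of $\psi$ to $Q(\{(i,\xi)\})=C$. By the choice of $\lambda$, there is a family $(r_i)_{i<\kappa}$ of endomorphisms of $C$ such that the set
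\[E:=\{\xi<\lambda\mid\psi_{i,\xi}=r_i\text{ for all }i<\kappa\}\]
has cardinality $\lambda$. Let $\delta<\lambda$ be the supremum of the first $\kappa$ elements of $E$. It has cofinality $\kappa$. For each $i<\kappa$ choose $g(i)\in E$ with $\alpha^{\delta}_i\leq g(i)<\delta$. Then the graph $G$ of $g$ is contained in $U_{\delta}$.

By ii), the restriction of $\psi$ to $Q(G)$ extends to a morphism $u:P(G)=C^{\kappa}\ra C$, and $u\iota_i=\psi_{i,g(i)}=r_i$. Now take any $\xi\in E$. By i), the difference between $\tau$ and the restriction of $\psi$ to $Q(R_{\xi})$ extends to a morphism $v:P(R_{\xi})=C^{\kappa}\ra C$, and $v\iota_i=\id-r_i$. Thus $u+v$ is a $\kappa$-summation.
\end{proof}

\begin{proposition}\label{limits}
Let $\kappa$ be an infinite regular cardinal and let $C$ be an object with a $\kappa$-summation. For every $\kappa$-chain $M$ and every integer $n$, the canonical map
\[\cd(M_{<\kappa},C[n])\ra\varprojlim_{\beta<\kappa}\cd(M_{\beta},C[n])\]
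is bijective.
\end{proposition}
\begin{proof}
\emph{First step: a limit operator.} Let $W$ be any object and put $A:=\cd(W,C)$. The summation induces a homomorphism $\Sigma:A^{\kappa}\ra A$, natural in $W$, which is the usual sum on the families with finite support. For $y\in A^{\kappa}$, let $y|\gamma$ be the family which agrees with $y$ below $\gamma$ and vanishes elsewhere. Given $x\in A^{\kappa}$, define $y\in A^{\kappa}$ recursively by
\[y_{\gamma}:=x_{\gamma}-\Sigma(y|\gamma),\]
and put $\ell(x):=\Sigma(y)$. Then $\ell$ is additive and natural in $W$, and $\Sigma(y|(\gamma+1))=x_{\gamma}$ for all $\gamma$.

Suppose that $x_{\gamma}=a$ for all $\gamma\geq\beta$. By induction we get $y_{\gamma}=0$ for $\gamma>\beta$, because $y|\gamma=y|(\beta+1)$ has sum $a$. Hence $\ell(x)=a$. In particular, $\ell(x)$ depends only on the tail of $x$.

\emph{Second step: derived limits.} Fix an integer $q$ and put $A_{\beta}:=\cd(M_{\beta}[q],C)$. The groups $\varprojlim^pA_{\beta}$ are the cohomology groups of the usual complex with terms $\prod_{\beta_0<\dots<\beta_p}A_{\beta_0}$. Given a cocycle $c$ of degree $p>0$, put
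\[b(\beta_0,\dots,\beta_{p-1}):=\ell\big((c(\beta_0,\dots,\beta_{p-1},\gamma))_{\gamma>\beta_{p-1}}\big).\]
The operator $\ell$ commutes with the transition maps. Applying it, in the variable $\gamma$, to the identity $(dc)(\beta_0,\dots,\beta_p,\gamma)=0$, we obtain $db+(-1)^{p+1}c=0$. Thus $\varprojlim^pA_{\beta}=0$ for all $p>0$ and all $q$.

\emph{Third step.} If a diagram of spectra $E$ satisfies $\varprojlim^p\pi_qE=0$ for all $p>0$ and all $q$, then its Bousfield--Kan spectral sequence collapses, and the $q$th homotopy group of its limit is $\varprojlim\pi_qE$ \cite[IX.5 and XI.7]{BK}. We apply this to the mapping spectra from the $M_{\beta}$ to $C$, whose limit is the mapping spectrum from $M_{<\kappa}$ to $C$.
\end{proof}

\begin{theorem}\label{products give colimits}
Let $\cy$ be a class of objects which is closed under products and satisfies one of the following conditions:
\begin{enumerate}[a)]
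\item There is a torsion pair $(\cy,\cz)$.
\item There is an object $C\in\cy$ such that $\cy={}^{\bot}\{C[n]\}_{n>0}$.
\end{enumerate}
Then $\cy$ is closed under directed colimits, and the objects of its core are pure-injective.
\end{theorem}
\begin{proof}
We use Lemma \ref{Iwamura}. Assume that $\cy$ is closed below an infinite regular cardinal $\kappa$, and let $M$ be a $\kappa$-chain of objects of $\cy$. By Proposition \ref{summation}, Proposition \ref{limits} applies to all the objects of the core.

In case b) the object $C$ is in the core. So $\cd(M_{<\kappa},C[n])=0$ for $n>0$, that is, $M_{<\kappa}\in\cy$.

In case a), let $F$ be the fibre of $\Phi M\ra M$. Each $F_{\beta}\ra(\Phi M)_{\beta}$ is a section, and so are the transition morphisms of $\Phi M$. Hence $F$ is a chain of objects of $\cy$ whose transition morphisms are sections. By Lemma \ref{split chains}, the first two terms of the triangle
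\[F_{<\kappa}\ra\coprod_{\beta<\kappa}M_{\beta}\ra M_{<\kappa}\arr{\partial}F_{<\kappa}[1]\]
lie in $\cy$. So any morphism $\theta:M_{<\kappa}\ra Z$ with $Z\in\cz$ is of the form $\psi[1]\partial$, where $\psi:F_{<\kappa}\ra Z[-1]$. Choose a triangle
\[C\ra Z[-1]\ra Z'\ra C[1]\]
with $C\in\cy$ and $Z'\in\cz$. The object $C[1]$ is an extension of objects of $\cz$, and so $C$ is in the core. Since $\cd(F_{<\kappa},Z')=0$, the morphism $\psi$ factors through $C$. Then $\theta$ factors through an element of $\cd(M_{<\kappa},C[1])=\varprojlim\cd(M_{\beta},C[1])=0$. Therefore $M_{<\kappa}\in{}^{\bot}\cz=\cy$.

In both cases $\cy$ is closed under directed colimits. Now Proposition \ref{summation} applies to every infinite regular cardinal, which gives the pure-injectivity.
\end{proof}

\section{D\'evissage of presentations}\label{devissage}

For a set $\Lambda$, let $\cF(\Lambda)$ be the poset of its finite subsets. Given a diagram $F:\cF(\Lambda)\ra\DD$ and a subset $J\subseteq\Lambda$, we put $F_J:=\colim_{s\in\cF(J)}F(s)$. The diagram $J\mapsto F_J$ takes directed unions to colimits.

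\begin{definition}
A \emph{presentation} of an object $M$ is a diagram $K:\cF(\Lambda)\ra\DD$ of compact objects with $K_{\Lambda}\cong M$. Its \emph{size} is the cardinality of $\Lambda$.
\end{definition}

Every object has a presentation. Indeed, if $\Lambda$ is a directed set, then by induction on $|s|$ one defines a monotone map $\cF(\Lambda)\ra\Lambda$ taking each $s$ to an upper bound of $s$, and such a map is cofinal. An object with a countable presentation is the Milnor colimit of a sequence of compact objects.

\begin{definition}
An \emph{operation} on $\Lambda$ is a monotone map $f:\cF(\Lambda)\ra\cF(\Lambda)$ with $s\subseteq f(s)$ for all $s$. A subset $J$ is \emph{closed} under $f$ if $f$ maps $\cF(J)$ to itself. For an infinite cardinal $\mu$, a \emph{$\mu$-club} is the family of all the subsets of $\Lambda$ which are closed under a given set of at most $\mu$ operations.
\end{definition}

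Any map $g:\cF(\Lambda)\ra\cF(\Lambda)$ is bounded above by an operation, namely $s\mapsto s\cup\bigcup_{t\subseteq s}g(t)$. The intersection of two $\mu$-clubs is a $\mu$-club. Each $A\subseteq\Lambda$ lies in a smallest member of a given $\mu$-club, its \emph{closure}, which has cardinality at most $|A|+\mu$. Taking closures commutes with directed unions.

\begin{lemma}\label{cutting}
Let $\cu$ be a class of objects and let $\mu$ be an infinite cardinal. Assume that for every presentation $K$ of an object of $\cu$ there is a $\mu$-club such that $K_J$ and $K_{J'}/K_J$ lie in $\cu$ for all its members $J\subseteq J'$. Then $\cu\subseteq\Filt(\cs)$, where $\cs$ is a set of representatives of the objects of $\cu$ which have a presentation of size at most $\mu$.
\end{lemma}
\begin{proof}
We argue by induction on the size $\nu>\mu$ of a presentation $K$ of an object of $\cu$. We may take $\Lambda=\nu$. For $\alpha<\nu$, let $J_{\alpha}$ be the closure of $\alpha$, so that $|J_{\alpha}|<\nu$. The chain $K_{J_{\alpha}}$ has colimit $K_{\Lambda}$. Its factors vanish at limit ordinals, and the remaining ones are $K_{J_0}$ and the objects $K_{J_{\alpha+1}}/K_{J_{\alpha}}$. The latter object has the presentation $s\mapsto K(s)/K(s\cap J_{\alpha})$, indexed by $\cF(J_{\alpha+1})$. By induction, all the factors lie in $\Filt(\cs)$.
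\end{proof}

\begin{lemma}\label{reflection}
Let $\varphi:K\ra F$ be a morphism of diagrams indexed by $\cF(\Lambda)$, where $K$ consists of compact objects. If $\varphi_{\Lambda}=0$, then $\varphi_J=0$ for all the members $J$ of some $\aleph_0$-club.
\end{lemma}
\begin{proof}
By adjunction, $\varphi$ factors through the fibre of the morphism from $F$ to the constant diagram with value $F_{\Lambda}$. Replacing $F$ by this fibre, we may assume that $F_{\Lambda}=0$.

Put $K^0:=K$, and let $K^{n+1}$ be the cone of $\Phi K^n\ra K^n$. A finite set has finitely many subsets, so these diagrams consist of compact objects. The morphisms $K^n\ra K^{n+1}$ vanish pointwise. Hence $\Mcolim K^n_J=0$ for every $J$, as one checks on compact objects.

We construct operations $f_0\leq f_1\leq\dots$ and morphisms $\varphi^n:K^n\ra F\circ f_n$, starting with $f_0=\id$ and $\varphi^0=\varphi$. Suppose that $\varphi^n$ is given. Since $K^n(s)$ is compact and $F_{\Lambda}=0$, there is an operation $f_{n+1}\geq f_n$ such that the composition
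\[K^n(s)\ra F(f_n(s))\ra F(f_{n+1}(s))\]
vanishes for every $s$. Then $K^n\ra F\circ f_n\ra F\circ f_{n+1}$ vanishes on $\Phi K^n$. So it factors through a morphism $\varphi^{n+1}:K^{n+1}\ra F\circ f_{n+1}$.

Let $J$ be closed under all the $f_n$. The morphisms $F_J\ra(F\circ f_n)_J$ are isomorphisms, by cofinality. Thus the $\varphi^n$ give a compatible sequence of morphisms $K^n_J\ra F_J$ which starts with $\varphi_J$. Therefore $\varphi_J$ factors through $\Mcolim K^n_J=0$.
\end{proof}

\begin{proposition}\label{countable pieces}
Let $\cy$ be a class closed under products and directed colimits, and let $K:\cF(\Lambda)\ra\DD$ be a presentation of an object $X$ of ${}^{\bot}\cy$. There is an $\aleph_0$-club such that $K_J$ and $K_{J'}/K_J$ lie in ${}^{\bot}\cy$ for all its members $J\subseteq J'$.
\end{proposition}
\begin{proof}
\emph{First step: a reduced product.} Suppose that a morphism $g_J:K_J\ra W_J$ is given for every subset $J$ of $\Lambda$. Let $F^J$ be the right Kan extension to $\cF(\Lambda)$ of the constant diagram on $\cF(J)$ with value $W_J$. Its value at $s$ is $W_J$ if $s\subseteq J$ and zero otherwise. Put $F:=\prod_JF^J$, so that
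\[F(s)=\prod_{J\supseteq s}W_J.\]
By adjunction, the morphisms of diagrams $K\ra F$ correspond to the families of morphisms $K_J\ra W_J$. The $J$th member of the family attached to $\varphi$ is the composition of $\varphi_J$ with the projection $F_J\ra(F^J)_J=W_J$. From now on $\varphi$ is the morphism attached to the family $(g_J)$.

\emph{Second step: $K_J\in{}^{\bot}\cy$ on an $\aleph_0$-club.} Choose the $W_J$ in $\cy$ and the $g_J$ so that $g_J\neq0$ whenever $K_J\notin{}^{\bot}\cy$. Then $F_{\Lambda}\in\cy$, and so $\varphi_{\Lambda}=0$. By Lemma \ref{reflection}, we have $g_J=0$ for all the members of an $\aleph_0$-club.

\emph{Third step: on an $\aleph_0$-club, all the morphisms from $K_J$ to objects of $\cy[-1]$ extend to $X$.} This time choose the $W_J$ in $\cy[-1]$, and choose a $g_J$ which does not extend to $X$ whenever this is possible. The cone of $F(\emptyset)\ra F_{\Lambda}$ is a directed colimit of the objects $\prod_{J\not\supseteq s}W_J[1]$, and so it lies in $\cy$. Hence $\varphi_{\Lambda}:X\ra F_{\Lambda}$ lifts to a morphism
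\[h=(h_J):X\ra F(\emptyset)=\prod_JW_J.\]
Regard $X$ and $F(\emptyset)$ as constant diagrams, and let $\varphi'$ be the composition
\[K\ra X\arr{h}F(\emptyset)\ra F.\]
Then $(\varphi-\varphi')_{\Lambda}=0$. By Lemma \ref{reflection}, we have $\varphi_J=\varphi'_J$ on an $\aleph_0$-club. For such a $J$, the morphism $h_J$ extends $g_J$. By the choice of $g_J$, the step is proved.

\emph{Fourth step.} Let $J\subseteq J'$ belong to both clubs and let $Y\in\cy$. In the exact sequence
\[\cd(K_{J'},Y[-1])\ra\cd(K_J,Y[-1])\ra\cd(K_{J'}/K_J,Y)\ra\cd(K_{J'},Y)\]
the first map is surjective and the last term vanishes. Thus $\cd(K_{J'}/K_J,Y)=0$.
\end{proof}

\section{Parametrization of TTF triples}\label{parametrization}

\subsection{Saturated ideals and Mittag-Leffler ideals}

An ideal $\ci$ of $\cd^c$ is \emph{saturated} \cite{Krause2005} if, for each triangle $K'\arr{u}K\arr{v}K''\ra K'[1]$ and each morphism $f:K\ra L$ of $\cd^c$, the conditions $v\in\ci$ and $fu\in\ci$ force $f\in\ci$. The following lemma is known (\emph{cf.} \cite{Krause2005,SaSt}), and we recall the argument.

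\begin{lemma}\label{saturated}
Every ideal of the form $\Mor(\cd^c)^{\cy}$ is saturated. If $\ci$ is saturated, then $\ci=\Mor(\cd^c)^{\ci^{\bot}}$.
\end{lemma}
\begin{proof}
Suppose that $v$ and $fu$ lie in $\Mor(\cd^c)^{\cy}$, and let $g:L\ra Y$ with $Y\in\cy$. Then $gfu=0$, so $gf$ factors through $v$, and hence $gf=0$.

Let $\ci$ be saturated. Write $\Mod\cd^c$ for the category of contravariant additive functors from $\cd^c$ to abelian groups, $\fpmod\cd^c$ for its abelian subcategory of finitely presented functors, and $\im f$ for the image of $\cd^c(?,f)$. In $\fpmod\cd^c$ every object is of the form $\im f$, and the representable functors are projective and injective. It follows that $g$ factors through $f$ whenever $\im g$ is a subobject or a quotient of $\im f$. So the class $\cs$ of the functors isomorphic to some $\im f$, $f\in\ci$, is closed under subobjects and quotients, and $\im g\in\cs$ if and only if $g\in\ci$.

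Let $f:K\ra L$ be a morphism of $\cd^c$, and let $0\ra A\ra\im f\ra B\ra0$ be exact with $A,B\in\cs$. An embedding of $B$ in some $\cd^c(?,K'')$ gives a morphism $v:K\ra K''$ with image $B$. If $u$ is the fibre of $v$, then $\im(fu)\subseteq A$. Hence $v,fu\in\ci$, and so $f\in\ci$. Thus $\cs$ is a Serre subcategory.

The localizing subcategory of $\Mod\cd^c$ generated by a Serre subcategory $\cs$ meets $\fpmod\cd^c$ exactly in $\cs$ \cite{Herzog,Krause1997}. So for $f\notin\ci$ there is an injective functor $E$ with $\Hom(\cs,E)=0$ and $\Hom(\im f,E)\neq0$. Every injective functor is the restriction of $\cd(?,M)$ for some object $M$ \cite[Corollary 1.9]{Krause2000}. By injectivity, $\cd(g,M)=0$ if and only if $\Hom(\im g,E)=0$. Therefore $M\in\ci^{\bot}$ and $\cd(f,M)\neq0$.
\end{proof}

\begin{definition}\label{ML ideal}
Let $\ci$ be an ideal of $\cd^c$. A sequence
\[K_0\arr{f_0}K_1\arr{f_1}K_2\ra\dots\]
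of $\cd^c$ is an \emph{$\ci$-telescope} if, for every $n$, the ideal $\ci$ contains both $f_n$ and the composition
\[e_n:\cone(f_{n+1}f_n)\ra K_n[1]\arr{f_n[1]}K_{n+1}[1],\]
whose first arrow is the connecting morphism. Let $\cp_{\ci}$ be a set of representatives of the Milnor colimits of $\ci$-telescopes. The ideal $\ci$ is \emph{Mittag-Leffler} if each of its morphisms factors through an object of $\cp_{\ci}$.
\end{definition}

\begin{remark}\label{meaning}
\begin{enumerate}[1)]
\item The property involves only $\cd^c$. Indeed, a morphism $f:K\ra L$ of $\cd^c$ factors through $\Mcolim K_n$ if and only if there are morphisms $v_n:K_n\ra L$ with $v_{n+1}f_n=v_n$ such that $f$ factors through one of them.
\item Let $M$ be an object and put $A_n:=\cd(K_n[1],M)$. An element of $A_n$ comes from $A_{n+2}$ if and only if it vanishes on $\cone(f_{n+1}f_n)$. So $\cd(e_n,M)=0$ if and only if $A_{n+1}$ and $A_{n+2}$ have the same image in $A_n$.
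\end{enumerate}
\end{remark}

\begin{lemma}\label{telescopes are orthogonal}
For every ideal $\ci$ of $\cd^c$ we have $\ci^{\bot}\subseteq\cp_{\ci}^{\bot}$. Equality holds if $\ci$ is Mittag-Leffler.
\end{lemma}
\begin{proof}
For an $\ci$-telescope and an object $M\in\ci^{\bot}$, consider the exact sequence
\[0\ra{\varprojlim}^1A_n\ra\cd(\Mcolim K_n,M)\ra\varprojlim\cd(K_n,M)\ra0.\]
The last term vanishes because the $f_n$ lie in $\ci$. By Remark \ref{meaning}, the groups $A_{m+1}$ and $A_{m+2}$ have the same image in $A_m$, and hence in $A_n$ for all $n\leq m$. So the tower $(A_n)$ satisfies the Mittag-Leffler condition, and the first term vanishes too. The second assertion is immediate from the definition.
\end{proof}

\subsection{From ideals to TTF triples}

For algebraic categories, the second torsion pair in the next result is also provided by R.~Laking and J.~Vit\'oria \cite{LV}.

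\begin{proposition}\label{ideal to triple}
If $\ci$ is a Mittag-Leffler ideal of $\cd^c$, then $({}^{\bot}(\ci^{\bot}),\ci^{\bot},\ci^{\bot\bot})$ is a TTF triple.
\end{proposition}
\begin{proof}
Put $\cy:=\ci^{\bot}=\cp_{\ci}^{\bot}$. By Lemma \ref{Eklof}, $({}^{\bot}\cy,\cy)$ is a torsion pair. In particular, $\cy$ is closed under extensions and direct summands. Being definable, it is closed under directed colimits, and hence under transfinite extensions. By Lemma \ref{Eklof} again, it suffices to find a set $\cs$ with $\cy=\Filt(\cs)$. For this we check the hypothesis of Lemma \ref{cutting}.

Let $\mu$ be an infinite cardinal bounding the number of morphisms of a skeleton of $\cd^c$, and let $K:\cF(\Lambda)\ra\DD$ be a presentation of an object $M\in\cy$. For each $s$, enumerate as $(a_{s,j})_{j<\mu}$ the morphisms from objects of the skeleton to $K(s)$ which vanish in $M$. Choose operations $f_j$, $j<\mu$, such that $a_{s,j}$ vanishes in $K(f_j(s))$. If $J$ is closed under them, then $\cd(T,K_J)\ra\cd(T,M)$ is injective for all compact $T$. Therefore, for closed subsets $J\subseteq J'$, we get an exact sequence of functors on $\cd^c$
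\[0\ra\cd(?,K_J)\ra\cd(?,K_{J'})\ra\cd(?,K_{J'}/K_J)\ra0\]
whose middle term is a subfunctor of $\cd(?,M)$. All three functors annihilate $\ci$, and so $K_J$ and $K_{J'}/K_J$ lie in $\cy$.
\end{proof}

\subsection{From TTF triples to ideals}

\begin{lemma}\label{subsequence}
Let $\cy$ be a class closed under products and directed colimits, and put $\ci:=\Mor(\cd^c)^{\cy}$. If the Milnor colimit $P$ of a sequence $K_0\ra K_1\ra\dots$ of compact objects lies in ${}^{\bot}\cy$, then some subsequence is an $\ci$-telescope. In particular, $P$ is isomorphic to an object of $\cp_{\ci}$.
\end{lemma}
\begin{proof}
Write $f_{m,n}:K_n\ra K_m$ for the transition morphisms, and fix $n$. We claim that the following conditions hold for some $m\geq n$:
\begin{enumerate}[a)]
\item $f_{m,n}\in\ci$.
\item For each $g:K_m\ra W$ with $W\in\cy[-1]$, the morphism $gf_{m,n}$ extends to $P$.
\end{enumerate}
Each condition persists when $m$ grows, so they can be proved separately.

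Given morphisms $g_m:K_m\ra W_m$, $m\geq n$, consider the chain of projections between the objects $F_l:=\prod_{m\geq l}W_m$, $l\geq n$, and let $F_{\infty}$ be its colimit. The morphisms $(g_mf_{m,l})_{m\geq l}:K_l\ra F_l$ are compatible, and so they induce a morphism $\varphi:P\ra F_{\infty}$.

If a) fails for all $m$, choose $W_m\in\cy$ and $g_m$ with $g_mf_{m,n}\neq0$. Then $F_{\infty}\in\cy$ and $\varphi=0$. By compactness, $K_n\ra F_l$ vanishes for some $l$. This gives the contradiction $g_lf_{l,n}=0$.

If b) fails for all $m$, choose $W_m\in\cy[-1]$ and $g_m$ so that no $g_mf_{m,n}$ extends to $P$. The cone of $F_n\ra F_{\infty}$ is a directed colimit of finite products of objects $W_m[1]$, so it lies in $\cy$. Hence $\varphi$ lifts to a morphism $(h_m):P\ra F_n$. By compactness, its restriction to $K_n$ agrees with $(g_mf_{m,n})$ in some $F_l$. Then $h_l$ extends $g_lf_{l,n}$, which is again a contradiction.

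By the claim, we can choose a subsequence in which any two consecutive indices satisfy a) and b). It is an $\ci$-telescope by Remark \ref{meaning}.
\end{proof}

\begin{proposition}\label{class to ideal}
Let $\cy$ be the right orthogonal of a class of objects, and assume that it is closed under directed colimits. Put $\ci:=\Mor(\cd^c)^{\cy}$. Then $\ci$ is Mittag-Leffler, $\cy=\ci^{\bot}$ and ${}^{\bot}\cy=\Filt(\cp_{\ci})$.
\end{proposition}
\begin{proof}
Put $\cx:={}^{\bot}\cy$. We have $\cy=\cx^{\bot}$, and this class is closed under products. Proposition \ref{countable pieces}, Lemma \ref{cutting} and Lemma \ref{subsequence} give $\cx\subseteq\Filt(\cp_{\ci})$. On the other hand $\cy\subseteq\ci^{\bot}\subseteq\cp_{\ci}^{\bot}$, by Lemma \ref{telescopes are orthogonal}. So Lemma \ref{Eklof} yields $\cx=\Filt(\cp_{\ci})$ and $\cp_{\ci}^{\bot}=\cx^{\bot}=\cy$. Hence $\cy=\ci^{\bot}$, and $(\cx,\cy)$ is a torsion pair.

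Let $f:T\ra L$ be in $\ci$, and take a triangle $X\ra L\ra Y\ra X[1]$ with $X\in\cx$ and $Y\in\cy$. Then $f$ factors through $X$. If $K$ is a presentation of $X$, the morphism $T\ra X$ factors through some $K(s)$. It therefore factors through $K_J$, where $J$ is the closure of $s$ in the $\aleph_0$-club of Proposition \ref{countable pieces}. Since $J$ is countable and $K_J\in\cx$, Lemma \ref{subsequence} shows that $f$ factors through an object of $\cp_{\ci}$.
\end{proof}

\begin{theorem}\label{main}
Let $\cd$ be an enhanced compactly generated triangulated category. The assignments
\[(\cx,\cy,\cz)\mapsto\Mor(\cd^c)^{\cy}\qquad\text{and}\qquad\ci\mapsto({}^{\bot}(\ci^{\bot}),\ci^{\bot},\ci^{\bot\bot})\]
are mutually inverse bijections between the TTF triples on $\cd$ and the saturated Mittag-Leffler ideals of $\cd^c$. In particular, the TTF triples form a set. If $(\cx,\cy,\cz)$ corresponds to $\ci$, then:
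\begin{enumerate}[1)]
\item $\cy=\ci^{\bot}$ is definable.
\item $\cx=\Filt(\cp_{\ci})$.
\item The objects of $\cy\cap\cz[-1]$ are pure-injective.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(\cx,\cy,\cz)$ be a TTF triple. The class $\cy=\cx^{\bot}$ is closed under products, and its core is $\cy\cap\cz[-1]$. Theorem \ref{products give colimits} gives 3) and shows that $\cy$ is closed under directed colimits. By Proposition \ref{class to ideal} and Lemma \ref{saturated}, the ideal $\ci:=\Mor(\cd^c)^{\cy}$ is saturated and Mittag-Leffler, and 1) and 2) hold. In particular, the triple is recovered from $\ci$.

Conversely, a saturated Mittag-Leffler ideal gives a TTF triple by Proposition \ref{ideal to triple}, and it is recovered from this triple by Lemma \ref{saturated}.
\end{proof}

\begin{corollary}\label{characterization}
If $\cy$ is the right orthogonal of a class of objects, the following assertions are equivalent:
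\begin{enumerate}[1)]
\item $\cy$ is the middle class of a TTF triple.
\item $\cy$ is definable.
\item $\cy$ is closed under directed colimits.
\end{enumerate}
\end{corollary}
\begin{proof}
$1)\Rightarrow2)$ is part of Theorem \ref{main}, and $2)\Rightarrow3)$ is clear. For $3)\Rightarrow1)$, combine Propositions \ref{class to ideal} and \ref{ideal to triple}.
\end{proof}

\section{Some consequences and an example}\label{consequences}

The first consequence says that the bijection of \cite{SaSt} reaches every cosuspended triple. It also contains the stable case treated in \cite{Krause2005,Nicolas,NS}.

\begin{corollary}\label{cosuspended}
The bijection of Theorem \ref{main} restricts to a bijection between:
\begin{enumerate}[1)]
\item Cosuspended TTF triples on $\cd$.
\item Saturated idempotent ideals $\ci$ of $\cd^c$ with $\ci[1]\subseteq\ci$.
\end{enumerate}
The triple is stable if and only if $\ci[1]=\ci$, and in this case $\cx=\Tria(\cp_{\ci})$.
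\end{corollary}
\begin{proof}
Since $\cy$ and $\ci$ determine each other, $\cy[-1]\subseteq\cy$ is equivalent to $\ci[1]\subseteq\ci$, and $\cy[1]=\cy$ is equivalent to $\ci[1]=\ci$.

A morphism of $\cd^c$ which factors through the Milnor colimit of an $\ci$-telescope factors through some $f_{n+1}f_n$. So Mittag-Leffler ideals are idempotent. Conversely, let $\ci$ be idempotent with $\ci[1]\subseteq\ci$, and take $v_0\in\ci$. As in \cite[section 5.5]{Nicolas}, write successively $v_n=v_{n+1}f_n$ with $v_{n+1},f_n\in\ci$. The sequence $(f_n)$ is an $\ci$-telescope because $f_n[1]\in\ci$, and $v_0$ factors through its Milnor colimit.

In the stable case $\cx$ is a localizing subcategory. Localizing subcategories are closed under all colimits, and so $\cx=\Filt(\cp_{\ci})\subseteq\Tria(\cp_{\ci})\subseteq\cx$.
\end{proof}

As in \cite{AMV}, an object $C$ is \emph{cosilting} if $({}^{\bot}\{C[n]\}_{n\leq0},{}^{\bot}\{C[n]\}_{n>0})$ is a torsion pair, and an object $T$ is \emph{silting} if $(\{T[n]\}_{n<0}^{\bot},\{T[n]\}_{n\geq0}^{\bot})$ is a torsion pair. These pairs are t-structures. A t-structure $(\cu,\cv)$ is \emph{non-degenerate} if $\bigcap_n\cu[n]=0=\bigcap_n\cv[n]$.

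\begin{corollary}\label{cosilting}
Let $\cd$ be an enhanced compactly generated triangulated category.
\begin{enumerate}[1)]
\item Every cosilting object $C$ is pure-injective. Its t-structure has a definable coaisle and a Grothendieck heart, and it extends to a TTF triple.
\item Let $(\cu,\cv)$ be a non-degenerate t-structure with $\cv$ closed under coproducts. Its heart is a Grothendieck category if and only if it has an injective cogenerator.
\item For every silting object $T$, the class $\{T[n]\}_{n<0}^{\bot}$ is definable, and it is the right orthogonal of a set of Milnor colimits of compact objects.
\end{enumerate}
\end{corollary}
\begin{proof}
1) Let $(\cu,\cv)$ be the t-structure of $C$. The class $\cv=\cu^{\bot}$ is closed under products and contains $C$, which lies in its core. By Theorem \ref{products give colimits}, the object $C$ is pure-injective and $\cv$ is closed under directed colimits. So Corollary \ref{characterization} applies to $\cv$. Finally, the heart of the t-structure of a pure-injective cosilting object is a Grothendieck category \cite[Theorem 3.6]{AMV}.

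2) If the heart has an injective cogenerator, then such a t-structure comes from a cosilting object \cite[Theorem 3.5]{AMV}, and 1) applies. The converse holds for any Grothendieck category.

3) By Lemma \ref{Eklof}, this class is the middle class of a TTF triple. Now use Theorem \ref{main}.
\end{proof}

In Theorem \ref{main} the Milnor colimits cannot be replaced by compact objects, even for stable triples, because of B.~Keller's counterexample \cite{Keller}. We finish by showing that, when there is no condition on shifts, `Mittag-Leffler' cannot be replaced by `idempotent'.

\begin{example}
Let $R$ be a valuation domain whose maximal ideal satisfies $\mathfrak{m}=\mathfrak{m}^2\neq0$, and let $k$ be its residue field. In the derived category $\cd$ of $R$, put
\[\cy:=\{M\mid\mathfrak{m}H^0(M)=0\}\qquad\text{and}\qquad\ci:=\Mor(\cd^c)^{\cy}.\]
The ideal $\ci$ is saturated. It contains the multiplications $r:R\ra R$ for $r\in\mathfrak{m}$, and so $\ci^{\bot}=\cy$.

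Let us see that $\ci$ is idempotent. Every compact object is a finite direct sum of shifts of modules $R/aR$ with $a\in\mathfrak{m}$. So it suffices to consider a non-zero morphism $f:K\ra L$ of $\ci$ between two such shifts. Then $L\notin\cy$, which forces $L=R/bR$ to lie in degree $0$. The cone of the projection $p:R\ra L$ is in $\cy$, and hence $f=pg$ for some $g:K\ra R$. Since $g\neq0$, the object $K$ is either $R$ or $(R/aR)[-1]$ with $a\neq0$. In both cases $\cd(K,R)$ is cyclic, and its generator has non-zero image in $\cd(K,k)$. The image of $g$ there vanishes, because $k\in\cy$ and $R\ra k$ factors through $p$. Therefore $g\in\mathfrak{m}\,\cd(K,R)=\mathfrak{m}^2\,\cd(K,R)$, and $f\in\ci^2$.

However, ${}^{\bot}\cy=0$. Indeed, $\cy$ contains $M[n]$ for every module $M$ and every $n\neq0$. Taking $M$ injective, we see that an object $X\in{}^{\bot}\cy$ is isomorphic to a module placed in degree $0$. Taking $n=1$, we see that this module is projective, and hence free. As $\Hom_R(X,k)=0$, it vanishes. Since $\cy\neq\cd$, the class $\cy$ is not the middle class of a TTF triple. By Proposition \ref{ideal to triple}, the ideal $\ci$ is not Mittag-Leffler.
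\end{example}

\end{document}
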